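\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\QQQ}{\mathbb Q}
\newcommand{\CCC}{\mathbb C}
\newcommand{\Qbar}{\overline{\QQQ}}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\OO}{\mathcal O}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Galois groups of Tutte polynomials\\ of dense, expanding and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bohn, Cameron and M\"uller conjectured that the Tutte polynomial $T_M(x,y)$ of a connected matroid of rank $r$ has Galois group $S_r$ over $K(y)$, for any field $K$ of characteristic zero. We prove this for almost all graphs, for every graph on $N$ vertices with minimum degree at least $3N/4$ (so for all complete graphs), and for every regular graph of degree at least $4$ satisfying a mild expansion condition. These results follow from a criterion on the flats of a matroid, which we obtain by studying the branch points of the curve $T_M=0$ that are $p$-adically close to infinity, for a prime $p$ dividing $r$. We also show that, for an arbitrary connected matroid, the Galois group is $S_r$ once two suitable elements are given their own variables. The conjecture in full remains open.
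\end{abstract}

Throughout, $M$ is a loopless matroid on a set $E$ of $n$ elements, with rank function $r_M$ and rank $r=r_M(E)$. We call a flat \emph{proper} if it differs from both $\emptyset$ and $E$. Flats of rank $1$ are \emph{points}, and flats of rank $r-1$ are \emph{hyperplanes}. The Tutte polynomial
\[
T_M(x,y)=\sum_{A\subseteq E}(x-1)^{r-r_M(A)}(y-1)^{\abs A-r_M(A)}
\]
has degree $r$ in $x$. By its Galois group we mean its Galois group as a polynomial in $x$ over $K(y)$, where $K$ is a field of characteristic zero. This group is smallest when $K$ is algebraically closed, and is then independent of $K$. So to show that it is $S_r$ we may take $K=\Qbar$.

Merino, de Mier and Noy \cite{MMN} proved that $T_M$ is irreducible over $K(y)$ when $M$ is connected. Bohn, Cameron and M\"uller \cite{BCM} showed that the multivariate version
\[
\hat Z_M=\sum_{A\subseteq E}q^{r-r_M(A)}\prod_{e\in A}v_e,
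\]
as a polynomial in $q$, then has Galois group $S_r$. They conjectured the same for $T_M$ itself, on the evidence of a computation for the $2$-connected graphs with at most ten vertices. The first infinite families, among them the cycles and the uniform matroids, were settled by Goodall, Jouve and Sereni \cite{GJS}. As far as we know, the conjecture has remained open for complete graphs and for random graphs. We prove the following.

\begin{Theorem}\label{T:graphs}
Let $\Gamma$ be a simple graph on $N$ vertices. The Tutte polynomial of $\Gamma$ has Galois group $S_{N-1}$ in each of these cases:
\begin{itemize}
\item[(a)] the minimum degree of $\Gamma$ is at least $3N/4$;
\item[(b)] $\Gamma$ is $k$-regular with $k\ge4$, and every edge cut with at least three vertices on each side has at least $2k$ edges;
\item[(c)] with probability tending to $1$ as $N\to\infty$, when $\Gamma$ is the binomial random graph with edge probability at least $c_0(\log N)/N$. Here $c_0$ is an absolute constant.
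\end{itemize}
\end{Theorem}

Edge probability $1/2$ in (c) gives the conjecture for almost all graphs. All three cases come from one statement about matroids. For $r\ge2$, define the \emph{deficiency} of a flat $F$, and the least deficiency of $M$, by
\[
d(F)=n\,r_M(F)-r\abs F,\qquad \kappa=\min\{d(F):F\text{ a proper flat}\}.
\]
The condition $\kappa>0$ says that $M$ is strictly uniformly dense (see \cite{DM}). It implies that $M$ is connected, because the deficiencies of two complementary separators sum to zero.

\begin{Theorem}\label{T:main}
Let $M$ be a simple matroid of rank $r\ge3$. Suppose that there is an integer $\lambda$ with $\kappa\le\lambda<2\kappa$ such that:
\begin{itemize}
\item[(i)] every proper flat of deficiency at most $\lambda$ is a point or a hyperplane;
\item[(ii)] if these flats are sorted into classes by rank and size, then no prime divisor of $r$ divides the cardinality of every class.
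\end{itemize}
Then $T_M$ has Galois group $S_r$.
\end{Theorem}

For a graph, (ii) will hold simply because there are $r+1$ vertices. When the rank is prime, much less needs to be assumed.

\begin{Theorem}\label{T:prime}
If $\kappa>0$ and $r$ is an odd prime not dividing $n$, then $T_M$ has Galois group $S_r$.
\end{Theorem}

The arguments of \cite{BCM} vary one element at a time, which cannot be done for $T_M$. We use instead the fact that $T_M$ has integer coefficients. If $\kappa>0$, then near $y=\infty$ the curve $T_M=0$ resembles $z^r+y^n=0$. This equation is inseparable modulo any prime $p$ dividing $r$, and as a result some branch points are $p$-adically close to infinity. The closest ones are governed by the flats of small deficiency, and they yield transpositions. An integrality argument then shows that these transpositions connect all the roots.

Both underlying tools are classical: see \cite{Coleman} for Galois groups via $p$-adic Newton polygons, and \cite{Pakovich} for an example of the interplay of monodromy with Puiseux series at infinity.

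We begin with a change of variables. Setting $q=z+1$ and $v_e=y-1$ for all $e$ in $\hat Z_M$ gives Crapo's coboundary polynomial \cite{Crapo}:
\begin{equation}\label{E:Z}
Z(z,y)=(y-1)^r\,T_M\Bigl(1+\frac{z+1}{y-1},\,y\Bigr)=\sum_{F\text{ a flat}}y^{\abs F}\chi_{M/F}(z+1).
\end{equation}
Here the characteristic polynomial $\chi_{M/F}(z+1)$ is monic of degree $r-r_M(F)$, and is divisible by $z$ unless $F=E$. Put
\[
g(w,\tau)=\tau^{rn}Z(w\tau^{-n},\tau^{-r}),\qquad G=\Gal\bigl(g/\Qbar(\tau)\bigr).
\]
Then $G$ is a subgroup of the Galois group of $T_M$. A monomial $z^iy^{\abs F}$ coming from the flat $F$ in \eqref{E:Z} becomes $w^i\tau^D$, where
\begin{equation}\label{E:D}
D=d(F)+n\bigl(r-r_M(F)-i\bigr)\equiv-in\pmod r.
\end{equation}

Assume from now on that $\kappa>0$. Considering a point shows that $\kappa\le n-r$. So
\[
g=w^r+1+\sum_{D\ge\kappa}g_D(w)\tau^D,
\]
where each $g_D\in w\ZZZ[w]$ has degree less than $r$. For each $\zeta$ with $\zeta^r=-1$ there is one root $w_\zeta\in\Qbar[[\tau]]$ of $g$ with constant term $\zeta$, and comparing coefficients gives
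\begin{equation}\label{E:roots}
w_\zeta=\zeta+\frac{\zeta}{r}\sum_{\kappa\le D<2\kappa}g_D(\zeta)\tau^D+O(\tau^{2\kappa}).
\end{equation}
We regard $G$ as permuting the indices $\zeta$. The group of $m$th roots of unity is denoted by $\mu_m$.

Let $p$ be a prime dividing $r$, and embed $\Qbar$ in $\CCC_p$. Let $\nu$ be the valuation of $\CCC_p$ with $\nu(p)=1$, and let $\OO$ be its valuation ring. A bar denotes reduction modulo the maximal ideal of $\OO$. As $cw^i\tau^D$ runs over the non-zero terms of $g$ with $D>0$, put
\[
\sigma=\max\frac{\nu(r)-\nu(c)}{D},
\]
and call a term \emph{dominant} if it attains this maximum. Suppose that $\sigma>0$. Choose $\varpi\in\OO$ with $\nu(\varpi)=\sigma$, and substitute $\tau=\varpi t$. Then
\begin{equation}\label{E:h}
g\in w^r+1+r\OO[w,t],\qquad h:=\frac wr\,\frac{\partial g}{\partial w}\in\OO[w,t].
\end{equation}
The polynomial $h$ is monic of degree $r$ in $w$, and apart from $w^r$ only the dominant terms contribute to $\bar h$.

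We write $\OO\langle t\rangle$ for the ring of power series over $\OO$ whose coefficients tend to zero. It is integrally closed and satisfies the Weierstrass preparation theorem; see \cite[Chapter 5]{BGR}.

\begin{Lemma}\label{L:odd}
Let $p$ be odd and $\sigma>0$. Suppose that all dominant terms have the same degree $i$ in $w$, and that $\gcd(i,r)=1$. Let $b(t)\in\Fbar_p[t]$ be the reduction of $\sum c\varpi^Dt^D/r$, summed over the dominant terms. Suppose that $1+\eta b(t)$ is a non-square in $\Fbar_p[t]$ for every $\eta\in\Fbar_p^{\,*}$. Let $\zeta^r=-1$ and $C=\zeta\mu_p$. Then:
\begin{itemize}
\item[(a)] $G$ contains a transposition of two elements of $C$;
\item[(b)] if some dominant term has $D<2\kappa$, then $G$ contains every transposition of two elements of $C$.
\end{itemize}
\end{Lemma}

\begin{proof}
We first split off the roots indexed by $C$. Choose $\pi\in\OO$ with
\[
\frac1{p(p-1)}<\nu(\pi)<\frac1p,
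\]
and put $w=\zeta(1+\pi u)$. For $\omega\in\mu_r$, we have $\nu(1-\omega)>\nu(\pi)$ if $\omega\in\mu_p$, and $\nu(1-\omega)<\nu(\pi)$ otherwise. Also $\prod_{\omega\in\mu_r\setminus\mu_p}(1-\omega)=r/p$. Therefore
\[
w^r+1=-\prod_{\omega\in\mu_r}(1-\omega+\pi u)
\]
is $\beta=-\pi^pr/p$ times a polynomial in $\OO[u]$ with reduction $u^p$. Since $\nu(\beta)<\nu(r)$, it follows from \eqref{E:h} that $g/\beta$ lies in $\OO[u,t]$ and has reduction $u^p$ as well. Hensel's lemma now gives
\[
g=\beta UV,\qquad U,V\in\OO\langle t\rangle[u],
\]
with $U$ monic of degree $p$, $\bar U=u^p$ and $\bar V=1$. Setting $t=0$ shows that the roots of $U$ are the series $u_\xi=(w_\xi/\zeta-1)/\pi$ with $\xi\in C$.

Let $L$ be the field of fractions of $\OO\langle t\rangle$, and let $H=\Gal(g/L)$. This is a subgroup of $\Gal(g/\CCC_p(t))=G$, and it preserves $C$.

(a) The product $\Phi(t)=\prod_{\xi\in C}h(w_\xi,t)$ is a resultant with $U$, so it lies in $\OO\langle t\rangle$. Its reduction is
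\[
\bar h(\bar\zeta,t)^p=\bigl(-1+i\,\bar\zeta^{\,i}\,b(t)\bigr)^p.
\]
This is not a square, because $p$ is odd. By Weierstrass preparation, $\Phi$ has a zero $t_0\in\OO$ of odd order.

Let $w_0$ be any multiple root of $g$ at $t=t_0$. It is a common root of $g$ and $h$, so
\[
\bar w_0^{\,r}=-1\qquad\text{and}\qquad i\,b(\bar t_0)\,\bar w_0^{\,i}=1.
\]
As $\gcd(i,r)=1$, these equations determine $\bar w_0$. At this point $\partial\bar h/\partial w=i/\bar w_0\ne0$. So $h(w,t_0)$ has just one root with this reduction, and that root is simple. Hence $g$ has exactly one multiple root at $t=t_0$, and it is a double root.

The polynomial $V$ has no zeros with $u,t\in\OO$. So $\Phi$ is the discriminant of $U$ times a function which does not vanish at $t_0$. Thus the double root belongs to $U$, and the discriminant of $U$ has odd order at $t_0$. The Galois group of $g$ over $\CCC_p((t-t_0))$ is therefore generated by a transposition of two roots of $U$. This field contains $L$, so $H$ contains such a transposition.

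(b) We claim that $H$ is transitive on $C$. Otherwise it has an orbit $S\subset C$ with $0<\abs S<p$. The sum $\sum_{\xi\in S}u_\xi$ lies in $L$ and is integral over $\OO\langle t\rangle$, so it lies in $\OO\langle t\rangle$. Hence every non-constant coefficient of the series $\sum_{\xi\in S}w_\xi$, written in the variable $t$, lies in $\pi\OO$.

Now take a dominant term with $D<2\kappa$. By \eqref{E:roots}, the coefficient of $t^D$ in this series is $\sum_{\xi\in S}\xi g_D(\xi)\varpi^D/r$. Its reduction is $\abs S\,\bar\zeta^{\,i+1}$ times the coefficient of $t^D$ in $b$, which is not zero. This contradiction proves the claim. Since $\abs C$ is prime, the $H$-conjugates of the transposition found in (a) generate the symmetric group on $C$.
\end{proof}

This already settles the case of prime rank.

\begin{proof}[Proof of Theorem \ref{T:prime}]
Take $p=r$. Up to an additive constant, the coefficient of $z^{r-1}$ in \eqref{E:Z} is $\sum y^{\abs F}$, summed over the points $F$. Its derivative at $y=1$ is $n$, so some term of $g$ with $D>0$ has coefficient prime to $p$. Thus $\sigma>0$, and the dominant terms are those with $D$ least among the terms with coefficient prime to $p$.

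By \eqref{E:D}, the exponent $D$ determines $i$ and is prime to $p$. So there is a single dominant term, and $1+\eta b(t)$ is non-constant and separable for $\eta\ne0$. Lemma \ref{L:odd}(a) provides a transposition. The Galois group of $T_M$ is transitive by \cite{MMN} and has prime degree, so it is $S_r$.
\end{proof}

In the next three lemmas, $M$ and $\lambda$ satisfy the hypotheses of Theorem \ref{T:main}.

\begin{Lemma}\label{L:shape}
We have
\[
g\equiv w^r+1+A(\tau)w^{r-1}+B(\tau)w\pmod{\tau^{\lambda+1}}.
\]
Here $A$ consists of the terms of $n\tau^{n-r}+(r-n)\tau^n$ of degree at most $\lambda$, and $B=\sum\tau^{d(F)}$ is summed over the hyperplanes $F$ with $d(F)\le\lambda$. The greatest common divisor of $r$ and the coefficients of $A$ and $B$ is $1$.
\end{Lemma}

\begin{proof}
Note that $\lambda<2\kappa<\kappa+n$. By \eqref{E:D}, a proper flat contributes to $g$ modulo $\tau^{\lambda+1}$ only through its leading monomial, and only if its deficiency is at most $\lambda$. By (i) it is then a point or a hyperplane. There are $n$ points, each of deficiency $n-r$.

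The flat $E$ contributes $1$. The empty flat contributes $w^r+(r-n)w^{r-1}\tau^n+O(\tau^{2n})$, since $\chi_M(q)=q^r-nq^{r-1}+\cdots$. The last assertion follows from (ii).
\end{proof}

\begin{Lemma}\label{L:dominant}
Let $p$ be a prime dividing $r$. Then $\sigma>0$, and every dominant term satisfies $\kappa\le D\le\lambda$ and $\nu(c)<\nu(r)/2$. The only term of $Aw^{r-1}$ which can be dominant is $nw^{r-1}\tau^{n-r}$. If $p$ is odd, then $Aw^{r-1}$ and $Bw$ do not both contain dominant terms.
\end{Lemma}

\begin{proof}
By Lemma \ref{L:shape}, some term with $0<D\le\lambda$ has coefficient prime to $p$, so $\sigma\ge\nu(r)/\lambda$. A dominant term has $\sigma D=\nu(r)-\nu(c)$. This gives $D\le\lambda$, and also $\nu(r)-\nu(c)\ge\nu(r)\kappa/\lambda>\nu(r)/2$.

If $\nu(r-n)<\nu(r)$ then $\nu(r-n)=\nu(n)$. So the term $(r-n)w^{r-1}\tau^n$ is never dominant, as $nw^{r-1}\tau^{n-r}$ would give a larger ratio.

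Finally suppose that $nw^{r-1}\tau^{n-r}$ and $cw\tau^D$ are both dominant. The positive integers $j=\nu(r)-\nu(n)$ and $k=\nu(r)-\nu(c)$ then satisfy $jD=k(n-r)$. Since $D\le\lambda<2(n-r)$, we have $k<2j$. Since $D\equiv-n\pmod r$, we have $r\mid(j+k)n$, and hence $p^j\mid j+k$. Thus $p^j<3j$, which forces $p=2$.
\end{proof}

A different argument is needed to find a transposition when $r$ has no odd prime divisor.

\begin{Lemma}\label{L:two}
If $r$ is a power of $2$, then $G$ contains a transposition.
\end{Lemma}

\begin{proof}
Take $p=2$, and note that $\nu(r)\ge2$. By Lemma \ref{L:dominant},
\[
\bar h=w^r+a(t)w^{r-1}+b(t)w,
\]
where $a$ and $b$ have no constant term and are not both zero, and $a$ is a constant multiple of $t^{n-r}$. If $a=b$, then $n-r\equiv-n\pmod r$ by \eqref{E:D}. This gives $\nu(n)\ge\nu(r)-1\ge\nu(r)/2$, which is impossible for the coefficient of a dominant term. So $1+a+b$ is not constant.

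As $\bar g=(w+1)^r$, the resultant of $g$ and $h$ with respect to $w$ has reduction $(1+a+b)^r$. It therefore has a zero $t_0\in\OO$, at which $g$ has a multiple root $w_0$. We have $\bar w_0=1$ and $(a+b)(\bar t_0)=1$, so $\partial\bar h/\partial w=1$ at $(1,\bar t_0)$. As in Lemma \ref{L:odd}, it follows that $w_0$ is a double root and is the only multiple root.

It remains to see that the curve $g(w,\tau)=0$ is non-singular at $(w_0,\tau_0)$, where $\tau_0=\varpi t_0$. For then the local monodromy at $\tau_0$ interchanges the two roots near $w_0$ and fixes the others. Let $\mathfrak m$ be the maximal ideal $(2,w-1,\tau)$ of $\ZZZ[w,\tau]$. Since $g(1,0)=2$, we have $g\in\mathfrak m\setminus\mathfrak m^2$, so the ring $\ZZZ[w,\tau]_{\mathfrak m}/(g)$ is regular. Every integer polynomial vanishing at $(w_0,\tau_0)$ lies in $\mathfrak m$. So the local ring of the curve over $\QQQ$ at this point is a localization of a regular local ring, and is itself regular.
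\end{proof}

We can now prove the criterion.

\begin{proof}[Proof of Theorem \ref{T:main}]
Join two solutions of $\zeta^r=-1$ by an edge if their transposition lies in $G$, and call the components of the resulting graph \emph{blocks}. The group $G$ permutes the blocks and contains the symmetric group on each of them. So it suffices to show that there is only one block.

Suppose first that $r$ has an odd prime divisor $p$. By Lemma \ref{L:dominant}, the dominant terms all have $i=1$ or all have $i=r-1$, and their exponents $D$ lie between $\kappa$ and $\lambda<2\kappa$. If $s(t)^2=1+\eta b(t)$ with $\eta\ne0$ and $s(0)=1$, then $s-1$ is non-zero and divisible by $t^\kappa$. This gives $\deg b\ge2\kappa$, which is false. So Lemma \ref{L:odd}(b) applies, and every block $X$ is a union of cosets of $\mu_p$. In particular,
\[
\sum_{\zeta\in X}\zeta^{j}=0\qquad\text{for }j=\pm1,\pm2.
\]

By \eqref{E:roots} and Lemma \ref{L:shape}, modulo $\tau^{\lambda+1}$ we have
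\[
w_\zeta\equiv\zeta+\frac{\zeta^2B-A}{r},\qquad w_\zeta^{-1}\equiv\zeta^{-1}+\frac{\zeta^{-2}A-B}{r}.
\]
Fix a $G$-orbit of blocks, say $m$ blocks of size $k$. For each block $X$ in this orbit,
\begin{equation}\label{E:traces}
\sum_{\zeta\in X}w_\zeta\equiv-\frac krA,\qquad\sum_{\zeta\in X}w_\zeta^{-1}\equiv-\frac krB\pmod{\tau^{\lambda+1}}.
\end{equation}
All these sums are integral over $\ZZZ[\tau]$, because $g$ is monic in $w$ with constant term $1$.

We claim that $kA/r$ and $kB/r$ have integer coefficients. Suppose that this fails for one of them. Let $c\tau^D$ be the first term with $c\notin\ZZZ$ on the corresponding right-hand side of \eqref{E:traces}, and subtract the earlier terms from each of the $m$ sums. We obtain $m$ series $c\tau^D+\cdots$, which are integral over $\ZZZ[\tau]$ and are permuted by $G$. Their product lies in $\Qbar(\tau)$ and is integral over $\ZZZ[\tau]$, so it is a polynomial whose coefficients are algebraic integers. Its lowest coefficient is $c^m$. So the rational number $c$ is an integer, a contradiction.

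The claim and the last assertion of Lemma \ref{L:shape} give $r\mid k$. Hence there is only one block.

Now suppose that $r$ is a power of $2$. Then $g(w,0)=w^r+1$ is irreducible over $\QQQ$, so the group $\hat G=\Gal(g/\QQQ(\tau))$ is transitive. It normalizes $G$, so it permutes the blocks transitively. By Lemma \ref{L:two}, every block thus has at least two elements. Assume that there is more than one block. Fix $\zeta$, let $X$ be its block, and put
\[
\varphi=\prod_{\xi\notin X}(w_\zeta-w_\xi),\qquad\psi=\prod_{\xi\in X\setminus\{\zeta\}}(w_\zeta-w_\xi).
\]
Both are fixed by the stabilizer of $\zeta$ in $\hat G$, so they lie in $\QQQ(\tau,w_\zeta)$. Both are integral over $\ZZZ[\tau]$.

Consider the ring $\Lambda=\ZZZ[[\tau]][w_\zeta]\cong\ZZZ[[\tau]][w]/(g)$. The element $\tau$ lies in its Jacobson radical, and $\Lambda/\tau\Lambda=\ZZZ[\zeta]$ is a Dedekind domain. So $\Lambda$ is regular, and in particular integrally closed. Hence $\varphi,\psi\in\Lambda$, and we may represent them by
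\[
\varphi=\sum_{D\ge0}\varphi_D(w)\tau^D,\qquad\psi=\sum_{D\ge0}\psi_D(w)\tau^D,
\]
with $\varphi_D,\psi_D\in\ZZZ[w]$ of degree less than $r$. Since $w_\xi=\xi+O(\tau^\kappa)$ for all $\xi$, we have $\varphi_D(\zeta)=\psi_D(\zeta)=0$ for $0<D<\kappa$. So $\varphi_D=\psi_D=0$ for these $D$.

The numbers $\varphi_0(\zeta)$ and $\psi_0(\zeta)$ are non-empty products of differences $\zeta-\xi$. They are therefore divisible by $1-\zeta$, which generates the only prime of $\ZZZ[\zeta]$ above $2$. This means that $\varphi_0(1)$ and $\psi_0(1)$ are even. Moreover $\varphi_0(\zeta)\psi_0(\zeta)=r\zeta^{r-1}$ is divisible by $4$, so one of the two factors is divisible by $2$. Thus $\varphi_0\psi_0\in2\ZZZ[w]$.

In $\ZZZ[[\tau]][w]$ we have an identity
\[
\varphi\psi=\frac{\partial g}{\partial w}+Qg.
\]
Both $\varphi\psi$ and $\partial g/\partial w$ vanish modulo $(2,\tau^\kappa)$, and $g$ is monic, so $Q$ vanishes modulo $(2,\tau^\kappa)$ too. Now set $w=1$ and reduce modulo $2$. Each of $\varphi$, $\psi$, $Q$ and $g$ becomes divisible by $\tau^\kappa$, so $\partial g/\partial w$ becomes divisible by $\tau^{2\kappa}$. As $\lambda<2\kappa$, Lemma \ref{L:shape} gives $A\equiv B\pmod 2$.

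If $n$ is even, then $A\equiv0\pmod2$. If $n$ is odd, then $A$ and $B$ have no exponent in common, because their exponents are congruent to $n$ and $-n$ respectively modulo $r$, and $4\mid r$. In both cases all the coefficients of $A$ and $B$ are even, contrary to Lemma \ref{L:shape}.
\end{proof}

We turn to graphs. Let $\Gamma$ be a simple graph with $N=r+1\ge4$ vertices and $n$ edges, with minimum degree $\delta$ and maximum degree $\Delta$. For a non-empty set $S$ of vertices, spanning $e(S)$ edges, put
\[
\gamma(S)=\theta(\abs S-1)-e(S),\qquad\text{where }\theta=n/r.
\]
If $S'$ is the complement of $S$, then also
\begin{equation}\label{E:complement}
\gamma(S)=\sum_{u\in S'}(\deg u-\theta)-e(S').
\end{equation}

\begin{Lemma}\label{L:graph}
Put $\ell=\Delta-\theta$ and $\mu=\min(\theta-1,\delta-\theta)$. Suppose that $\ell<2\mu$, and that $\gamma(S)>\ell$ whenever $3\le\abs S\le N-2$. Then the cycle matroid of $\Gamma$ has rank $r$ and satisfies the hypotheses of Theorem \ref{T:main}, with $\lambda=r\ell$.
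\end{Lemma}

\begin{proof}
From $\mu\le\ell<2\mu$ we get $\mu>0$. By the hypothesis and \eqref{E:complement}, we have $\gamma(S)\ge\mu$ whenever $2\le\abs S\le N-1$. If $\Gamma$ had $j\ge2$ components, their values of $\gamma$ would sum to $\theta(1-j)<0$. So $\Gamma$ is connected.

The flats correspond to the partitions of the vertex set into parts inducing connected subgraphs, and the deficiency of a flat is $r\sum\gamma(S)$, summed over the parts. Hence $\kappa\ge r\mu$ and $\lambda<2\kappa$. A proper flat of deficiency at most $\lambda$ has only one part which is not a singleton, and this part has $2$ or $N-1$ vertices. This proves (i).

Let $u$ be a vertex, and suppose that $\Gamma-u$ has $j$ components. The edges of $\Gamma-u$ form a flat of deficiency $r(\deg u-j\theta)$. This flat is proper, since $\delta>\theta>1$. If $j\ge2$, its deficiency is at most $r(\ell-\theta)<r(2\mu-\theta)<r\mu$, which is impossible. So each vertex gives a hyperplane of deficiency at most $\lambda$, and in particular $\kappa\le\lambda$. There are exactly $r+1$ hyperplanes of deficiency at most $\lambda$, and (ii) follows.
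\end{proof}

\begin{proof}[Proof of Theorem \ref{T:graphs}]
We check the hypotheses of Lemma \ref{L:graph}. Let $S$ be a set of $s$ vertices with $3\le s\le N-2$, and put $s'=N-s$.

(a) If $N\le4$ then $\Gamma=K_4$. Here $\ell=\mu=1$, and there is no set $S$ to consider. For $N\ge5$ we have
\[
\ell<2\theta-3,\qquad\ell<2(\delta-\theta)-1,\qquad2\delta\ge N+3.
\]
Indeed, if $\Gamma$ is complete these are immediate from $\theta=N/2$. Otherwise $N\ge8$ and $3(N+1)/8<\theta<N/2$, and they follow from $\Delta\le N-1$ and $\delta\ge3N/4$. In particular $\ell<2\mu$.

If $s\le2\theta-2$, then by concavity
\[
\gamma(S)\ge(s-1)\Bigl(\theta-\frac s2\Bigr)\ge2\theta-3>\ell.
\]
Otherwise $2\le s'<N-2\theta+2\le2(\delta-\theta)-1$, and \eqref{E:complement} gives, again by concavity,
\[
\gamma(S)\ge s'\Bigl(\delta-\theta-\frac{s'-1}2\Bigr)\ge2(\delta-\theta)-1>\ell.
\]

(b) Here $\theta=k/2+k/(2r)$ and $r\ge k\ge4$. So $0<\ell=\delta-\theta<k/2<2(\theta-1)$, which gives $\ell<2\mu$. If $\partial S$ is the number of edges leaving $S$, then
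\[
\gamma(S)-\ell=\frac{\partial S-2k}{2}+\frac{ks}{2r}.
\]
For $s\le N-3$ this is positive by hypothesis. For $s=N-2$ it is positive because $\partial S\ge2k-2$ and $k(r-1)>2r$.

(c) Let $m$ be the expected degree. If $c_0$ is large enough, then Chernoff's inequality and a union bound show that, with probability tending to $1$, the following hold:
\begin{itemize}
\item every degree lies between $0.99m$ and $1.01m$;
\item every set $W$ of at most $N/2$ vertices spans at most $0.3m\abs W$ edges.
\end{itemize}
For the second statement, note that the mean of $e(W)$ is at most $m\abs W/4$. So each of the at most $N^j$ sets of size $j$ fails with probability at most $\exp(-mj/300)$.

For large $N$ we then have $0.495m\le\theta\le0.506m$. Hence $\ell\le0.515m$ and $\mu\ge0.484m$, so $\ell<2\mu$. Using the definition of $\gamma$ for small $s$ and \eqref{E:complement} for small $s'$, we find that
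\[
\gamma(S)\ge
\begin{cases}
0.99m-10&\text{if }3\le s\le5,\\
(0.195s-0.495)m&\text{if }6\le s\le N/2,\\
0.184ms'&\text{if }3\le s'\le N/2,\\
0.968m-1&\text{if }s'=2.
\end{cases}
\]
Each of these bounds exceeds $\ell$ when $N$ is large.
\end{proof}

\begin{Remark}
Theorem \ref{T:graphs}(b) covers every $k$-regular graph with $k\ge6$ whose second largest adjacency eigenvalue is at most $k-5$, and so every connected Ramanujan graph of degree at least $12$. To see this, let $S$ be the smaller side of a cut, and let $s=\abs S$. If $3\le s\le k-2$, then $\partial S\ge s(k-s+1)\ge2k$. If $s\ge k-1$, the standard eigenvalue bound gives $\partial S\ge5s/2\ge2k$.

Theorem \ref{T:main} also applies well beyond graphs. With $\lambda=n-r$, it covers every simple matroid of rank $r\ge3$ such that $\gcd(r,n)=1$ and $(\abs F-1)/(r_M(F)-1)<n/r$ for all proper flats $F$ of rank at least $2$.
\end{Remark}

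The method above needs $\kappa>0$, and we have not been able to prove the conjecture for all connected matroids. In that generality we can show that three variables suffice in place of the $n$ variables of \cite{BCM}. We no longer assume that $\kappa>0$.

\begin{Theorem}\label{T:marked}
Let $M$ be a connected matroid of rank $r\ge3$, and let $K$ have characteristic zero. There are $e,f\in E$ such that, if the variables of all the other elements are set equal to one variable $v$, then $\hat Z_M$ has Galois group $S_r$ over $K(v,v_e,v_f)$.
\end{Theorem}

\begin{proof}
We may take $K=\Qbar$. A connected matroid with at least two elements, in which every single-element deletion is disconnected, has a cocircuit of size two \cite{Murty}. Dually, every simple connected matroid of rank at least $2$ has an element whose contraction is connected. So we can choose $e$, and then a non-loop $f$ of $M/e$, such that $M/e$ and $M/e/f$ are connected once their loops are removed. Write
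\[
\hat Z_M=P+v_eR,\qquad P=Z_{00}+v_fZ_{01},\qquad R=\hat Z_{M/e}=Z_{10}+v_fZ_{11}.
\]
Here $Z_{ij}\in\ZZZ[v,q]$ has degree $r-i-j$ in $q$, with a power of $1+v$ as leading coefficient, and $Z_{11}=\hat Z_{M/e/f}$.

By \cite{MMN}, the polynomials $\hat Z_M$, $R$ and $Z_{11}$ are irreducible in $q$, since this holds even after setting $v_e=v_f=v$. So the Galois group is transitive. Specializing $v_e$ to $\infty$, as in \cite{BCM}, gives a subgroup which fixes one root and acts on the others as the Galois group of $R$. The group is therefore doubly transitive, and it is enough to find a transposition.

Fix a transcendental $v\in\CCC$, and let $v_f$ tend to infinity through complex numbers algebraically independent of $v$. Then $P$ and $R$ are coprime, and $R$ and $Z_{11}$ are separable. The polynomial $(P'R-PR')/v_f^2$ has degree $2r-2$ in $q$, while its limit $Z_{01}'Z_{11}-Z_{01}Z_{11}'$ has degree $2r-4$. So the rational function $-P/R$ has a critical point $q_0$ which tends to infinity. Let $v_e$ be the corresponding critical value, so that $q_0$ is a multiple root of $\hat Z_M$.

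If $v_e$ remained bounded along a subsequence, then $\hat Z_M/v_f$ would approach the polynomial $Z_{01}+v_eZ_{11}$ of degree $r-1$, and only one root could be large. So $v_e\to\infty$, and $\hat Z_M/(v_ev_f)\to Z_{11}$. Consequently $r-2$ of the roots are eventually simple and bounded, and the other two coincide at $q_0$. The monodromy of $-P/R$ around this critical value is a transposition.
\end{proof}

\end{document}
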